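\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\tT}{\widetilde{\Theta}}
\newcommand{\tO}{\widetilde{\Omega}}

\title{Multicolor Ramsey Numbers with an Added Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Erd\H{o}s and S\'os conjectured that $r(K_3,K_3,K_m)$ is much larger than $r(K_3,K_m)$, and Alon
  and R\"odl showed that the extra triangle is worth a factor of about $m$. We prove that the same
  gain occurs for almost all graphs. If $H_1,\dots,H_k$ are fixed graphs of diameter at most two,
  then there is a constant $C$ such that for all large $m$,
  $$r(K_3,H_1,\dots,H_k,K_{\lceil m\log^C m\rceil}) > m\,\bigl(r(H_1,\dots,H_k,K_m)-1\bigr).$$
  No information about the number on the right is needed. As a consequence we determine, up to a
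  polylogarithmic factor, Ramsey numbers in which triangles are mixed with complete bipartite graphs
  or even cycles. For example, $r(K_3,C_4,C_4,K_m)=\tT(m^3)$, while the method of superimposing
  independent random copies stops at exponent two. The proof uses a triangle-free graph whose large
  independent sets are concentrated in the classes of a few partitions, together with a lift of the
  given coloring along these partitions.
\end{abstract}

\section{Introduction}

For graphs $H_1,\dots,H_k$, the Ramsey number $r(H_1,\dots,H_k,K_m)$ is the least $N$ for which no
$(k+1)$-coloring of $E(K_N)$ avoids $H_i$ in color $i$ for every $i\le k$ and avoids $K_m$ in the
last color. We write $r_k(H;K_m)$ when every $H_i$ equals $H$, and we are interested in growth as
$m\to\infty$. Logarithms are natural, and $\tT$ and $\tO$ hide factors that are bounded by a constant
power of $\log m$.

Ajtai, Koml\'os, and Szemer\'edi~\cite{aks} and Kim~\cite{kim} showed that $r(K_3,K_m)$ has order
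$m^2/\log m$. Erd\H{o}s and S\'os~\cite{es} conjectured that a second triangle-free color increases
this by an unbounded factor. Alon and R\"odl~\cite{ar} proved the conjecture by placing several graphs
with few independent sets on one vertex set, independently and at random. Their method is behind the
lower bounds in Table~\ref{tab:old}. For triangles, Andrades, Campos, and Morris~\cite{acm} have since
found the exact order of magnitude. The row for cliques combines the construction of
Brada\v{c}~\cite{bradac} with an argument of He and Wigderson~\cite{hw}; see Wang~\cite{wang} for
sharper logarithmic factors.

\begin{table}[ht]
  \renewcommand{\arraystretch}{1.4}
  \begin{center}
    \begin{tabular}{| l | c | c |}
      \hline
      $H_1,\dots,H_k$ & $r(H_1,\dots,H_k,K_m)$ & Source \\ \hline
      $K_3,\dots,K_3$ & $\tT(m^{k+1})$ & \cite{ar} \\ \hline
      $K_{a_1},\dots,K_{a_k}$ & $\tT(m^{1+\sum(a_i-2)})$ & \cite{bradac,hw} \\ \hline
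      $K_{s,t},\dots,K_{s,t}$, \ $t>(s-1)!$ & $\tT(m^{s})$ & \cite{ar} \\ \hline
      $C_{2g},\dots,C_{2g}$, \ $g\in\{2,3,5\}$ & $\tT(m^{g/(g-1)})$ & \cite{ar} \\ \hline
      $K_{2,t},\dots,K_{2,t}$, \ $t\le m^{O(1)}$ & $\tT(m^{2}t)$ & \cite{lm} \\ \hline
    \end{tabular}
  \end{center}
  \caption{Known results for $k\ge 2$.}\label{tab:old}
\end{table}

None of these lists contains both a triangle and a bipartite graph, and independent placement
cannot treat such a list. On $m^{2+\epsilon}$ vertices, a $C_4$-free graph has density $o(1/m)$. A
random copy of it is expected to put only $o(m)$ edges into a given set of $2m$ vertices, so it
cannot even halve an independent set of that size left by the other colors. Thus a $C_4$-free color
helps only if it is strongly correlated with the other colors. The same obstacle applies to every
bipartite graph.

Much less is known for a single bipartite color. Erd\H{o}s~\cite{erdos} conjectured that
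$r(C_4,K_m)=O(m^{2-\epsilon})$ for some $\epsilon>0$, and $r(K_{2,t},K_m)$ with $m$ much larger than
$2^t$ is the one case that Lenz and Mubayi~\cite{lm} could not determine up to a polylogarithmic
factor. We do not settle these two-color problems. Our main theorem compares Ramsey numbers directly,
so it applies to them even though their exponents are unknown.

\section{Results}

Our main theorem says that a new triangle-free color is worth a factor of $m$ whenever the other
forbidden graphs have diameter at most two. This class contains all complete multipartite graphs with
at least two parts, and almost all graphs.

\begin{thm}\label{thm:main}
  For every $\kappa\ge1$ there are constants $C$ and $m_0$ such that the following holds. Let
  $m\ge m_0$ and $n\le m^\kappa$, and let $H_1,\dots,H_k$ be graphs of diameter at most two. If
  $r(H_1,\dots,H_k,K_m)>n$, then
  \[
    r(K_3,H_1,\dots,H_k,K_{\lceil m\log^C m\rceil})>mn.
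  \]
\end{thm}

The constants do not depend on $k$ or on the graphs, which may grow with $m$. For fixed graphs the
Ramsey number is at most polynomial in $m$, so we may take $n=r(H_1,\dots,H_k,K_m)-1$. Call the lower
and upper limits of $\log r/\log m$ the \emph{exponents} of a Ramsey number $r$. Adding a triangle
then raises both exponents by at least one.

In many cases a neighborhood argument shows that nothing more can be gained. Let $K_1+F$ be the graph
formed by joining a new vertex to all vertices of $F$, so that $K_3=K_1+K_2$. Let $ex(N,F)$ be the
Tur\'an number of $F$.

\begin{prop}\label{prop:upper}
  Let $\beta,\rho\ge1$, and let $F_1,\dots,F_k$ be graphs with $ex(N,F_i)\le\beta N^{2-1/\rho}$ for
  all $N$. Let $f_j$ be the largest value of $r(H_1,\dots,H_k,K_m)$ over lists in which
  $H_i=K_1+F_i$ for exactly $j$ indices and $H_i=F_i$ for the others, and let $f_{-1}=0$. Then for
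  $0\le j\le k$,
  \begin{equation}\label{eq:upper}
    f_j\le 1+\max\{2m(1+jf_{j-1}),\,(4k\beta m)^\rho\}.
  \end{equation}
  Hence $f_j\le c\beta^\rho m^{j+\rho}$, where $c$ depends only on $k$ and $\rho$.
\end{prop}

Let $r_{j,k}(H;K_m)$ be the Ramsey number whose list consists of $j$ triangles, $k$ copies of $H$,
and $K_m$. We can combine the first row of Table~\ref{tab:old} with each of the bipartite rows.

\begin{thm}\label{thm:mixed}
  Fix $j\ge0$, $k\ge2$, and $\kappa\geq 1$. Then $r_{j,k}(H;K_m)$ is as shown in
  Table~\ref{tab:new}. The last row is uniform in $t$, and it also holds for $k=1$ when $m\le 2^t$.
\end{thm}

\begin{table}[ht]
  \renewcommand{\arraystretch}{1.4}
  \begin{center}
    \begin{tabular}{| l | c |}
      \hline
      $H$ & $r_{j,k}(H;K_m)$ \\ \hline
      $C_4$ & $\tT(m^{j+2})$ \\ \hline
      $C_6$ & $\tT(m^{j+3/2})$ \\ \hline
      $C_{10}$ & $\tT(m^{j+5/4})$ \\ \hline
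      $K_{s,t}$, with $s\ge2$ and $t>(s-1)!$ fixed & $\tT(m^{j+s})$ \\ \hline
      $K_{2,t}$, with $2\le t\le m^\kappa$ & $\tT(m^{j+2}t)$ \\ \hline
    \end{tabular}
  \end{center}
  \caption{The mixed Ramsey numbers determined here.}\label{tab:new}
\end{table}

For fixed $H$, the best exponent we know of from earlier work comes from discarding either the
triangles or the copies of $H$. For $K_{s,t}$ this gives $\max\{j+1,s\}$ instead of $j+s$.

With a single copy of $K_{2,t}$, the three-color problem turns out to be equivalent to the open
two-color problem.

\begin{cor}\label{cor:c4}
  For fixed $t\ge2$, the exponents of $r(K_3,K_{2,t},K_m)$ exceed those of $r(K_{2,t},K_m)$ by exactly
  one. In particular, Erd\H{o}s's conjecture holds if and only if $r(K_3,C_4,K_m)=O(m^{3-\epsilon})$
  for some $\epsilon>0$. Moreover, $r(K_3,C_4,K_m)=\tO(m^{5/2})$.
\end{cor}

Mixed lists are also useful when all the colors forbid the same graph. The gap between the two
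exponents in the next result tends to zero as $t$ grows.

\begin{cor}\label{cor:tri}
  For fixed $k\ge1$ and $t\ge s\ge2$,
  \[
    r_k(K_{1,s,t};K_m)=\tO\bigl(m^{k+s-s^2/(s+t-1)}\bigr)
    \quad\text{and}\quad r_k(K_{1,s,t};K_m)=O(m^{k+s}).
  \]
\end{cor}

The main tool is the following triangle-free graph. It may have far more than $M^2$ vertices, and so
it may have independent sets far larger than $M$. What we control is where they lie.

\begin{thm}\label{thm:constr}
  For every $\kappa\ge1$ there are constants $C$ and $M_0$ such that the following holds for all
  integers $M\ge M_0$. Let $V$ be a set of at most $M^\kappa$ elements, partitioned into \emph{fibers}
  of size at most $M/\log^3M$. Then there are a subset $V'\subseteq V$ with $|V'|\ge|V|/2$, a
  triangle-free graph $T$ on $V'$, and maps $h_1,\dots,h_P\colon V'\to[M]$ with $1\le P\le\log^2M$,
  such that
  \begin{enumerate}
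    \item[(i)] no $h_c$ takes the same value on two vertices of $V'$ in the same fiber;
    \item[(ii)] every independent set of $T$ of size at least $M\log^CM$ has more than $M$ vertices in
      one of the sets $h_c^{-1}(z)$.
  \end{enumerate}
\end{thm}

We call the sets $h_c^{-1}(z)$ \emph{blocks}. To prove Theorem~\ref{thm:main}, it is enough to make
the old colors destroy the large independent sets inside each block. The blocks overlap, and this
could create new copies of $H_i$. We prevent it by arranging that each old color is a lift of the
original one.

Several ingredients have precedents. Dudek and R\"odl~\cite{dr} and Conlon~\cite{conlon} built
clique-free graphs from overlapping random multipartite blocks. Hefty, Horn, King, and
Pfender~\cite{hhkp} overlaid two blow-ups and deleted the edges that close triangles, and this
construction is also used in~\cite{acm}. Conlon, Fox, He, Mubayi, Suk, and
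Verstra\"ete~\cite{cfhmsv} used auxiliary sparse random data to exclude configurations that involve
several blocks. Classifying pairs of binary strings by their first difference is standard in Ramsey
theory.

Section~\ref{sec:ramsey} derives all the Ramsey bounds from Theorem~\ref{thm:constr}, which is proved
in Section~\ref{sec:constr}. Open problems are collected in Section~\ref{sec:open}.

\section{The Ramsey Numbers $r(K_3,H_1,\dots,H_k,K_m)$}\label{sec:ramsey}

We use Tur\'an's theorem in the following form: a graph with $N$ vertices and average degree $d$ has
an independent set of size at least $N/(d+1)$.

\subsection{An upper bound}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Take a list attaining $f_j$ and a coloring of $K_N$, with $N=f_j-1$, that avoids all its graphs. If
$H_i=K_1+F_i$, then a neighborhood in color $i$ contains no $F_i$ in that color, so it has fewer than
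$f_{j-1}$ vertices. If $H_i=F_i$, then color $i$ has average degree at most $2\beta N^{1-1/\rho}$. The
union of the first $k$ colors has no independent $m$-set, so
\[
  N\le m(1+jf_{j-1})+2k\beta mN^{1-1/\rho}.
\]
One of the two terms on the right is at least $N/2$, which gives \eqref{eq:upper}. The last statement
follows by induction on $j$.
\end{proof}

\subsection{Lifting a coloring}

A graph homomorphism is \emph{locally injective} if it is injective on the neighborhood of each
vertex. A composition of locally injective homomorphisms is locally injective. Define
$r^*(H_1,\dots,H_k,K_m)$ in the same way as $r$, except that for $i\le k$ we forbid every locally
injective homomorphism from $H_i$ to color $i$. Clearly $r^*\le r$. A locally injective homomorphism
to a loopless graph cannot identify two vertices at distance one or two. Therefore $r^*=r$ when all the
$H_i$ have diameter at most two, and Theorem~\ref{thm:main} is a special case of the following.

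\begin{thm}\label{thm:star}
  For every $\kappa\ge1$ there are constants $C$ and $m_0$ such that the following holds for all
  graphs $H_1,\dots,H_k$. If $m\ge m_0$, $n\le m^\kappa$, and $r^*(H_1,\dots,H_k,K_m)>n$, then
  \[
    r^*(K_3,H_1,\dots,H_k,K_{\lceil m\log^Cm\rceil})>mn.
  \]
\end{thm}

\begin{proof}
Take a coloring of the complete graph on $[n]$ that witnesses the hypothesis. Let $G_1,\dots,G_k$ be
its first $k$ color classes and let $G$ be their union, so $\alpha(G)<m$. Put
$M=\lceil m\log^4m\rceil$ and $V=[n]\times[2m]$, with fibers $\{v\}\times[2m]$. For large $m$ we have
$|V|\le M^{\kappa+1}$ and $2m\le M/\log^3M$. Theorem~\ref{thm:constr}, applied with $\kappa+1$, gives
$V'$, $T$, the maps $h_1,\dots,h_P$, and a constant which we call $C'$. Note that $|V'|\ge mn$. Let
$\pi\colon V'\to[n]$ be the projection.

\textbf{Step 1.} We label the edges of $G$ by a map $\gamma\colon E(G)\to[P]$ so that every $M$-subset
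of $[n]$ spans an edge of every label. Choose the labels independently and uniformly. By Tur\'an's
theorem each $M$-set spans at least $\frac M2(\frac Mm-1)\ge\frac{M^2}{4m}$ edges of $G$. The
probability of failure is therefore at most
\[
  Pn^M\exp\left(-\frac{M^2}{4mP}\right)
  \le P\exp\left(M\Bigl(\kappa\log m-\frac{\log^4m}{4\log^2M}\Bigr)\right)<1.
\]

\textbf{Step 2.} Define a graph $G_i'$ on $V'$ by joining $x$ and $y$ when
\[
  \pi(x)\pi(y)\in E(G_i)\quad\text{and}\quad h_c(x)=h_c(y)\ \text{ for }c=\gamma(\pi(x)\pi(y)).
\]
Then $\pi$ is a homomorphism from $G'_i$ to $G_i$. Suppose that $y$ and $y'$ are neighbors of $x$ with
$\pi(y)=\pi(y')$. The two edges use the same label $c$, so $h_c(y)=h_c(x)=h_c(y')$, and $y=y'$ by
Theorem~\ref{thm:constr}(i). Thus $\pi$ is locally injective. It follows that $H_i$ has no locally
injective homomorphism to $G'_i$.

\textbf{Step 3.} Let $A$ be independent in $T\cup G'_1\cup\dots\cup G'_k$, and consider a block
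$h_c^{-1}(z)$. By Theorem~\ref{thm:constr}(i), $\pi$ is injective on this block. By the definition of
the graphs $G'_i$, the set $\pi(A\cap h_c^{-1}(z))$ spans no edge of $G$ with label $c$. Step 1 now
gives $|A\cap h_c^{-1}(z)|<M$. This holds for every block, so Theorem~\ref{thm:constr}(ii) gives
\[
  |A|<M\log^{C'}M\le m\log^{C'+5}m.
\]
Color each pair in $V'$ by the first of $T,G'_1,\dots,G'_k$ that contains it, and give the remaining
pairs the last color. This proves the theorem with $C=C'+5$.
\end{proof}

\subsection{The mixed lower bounds}

We first iterate Theorem~\ref{thm:star}.

\begin{lemma}\label{lem:iterate}
  For all $j\geq 0$ and $\kappa\geq 1$ there is a constant $D$ such that the following holds for large
  $m$ and $m'=\lfloor m/\log^Dm\rfloor$. If $n\le m^\kappa$ and $r^*(H_1,\dots,H_k,K_{m'})>n$, then
  \[
    r(K_3,\dots,K_3,H_1,\dots,H_k,K_m)>(m')^jn,
  \]
  where $K_3$ appears $j$ times.
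\end{lemma}

\begin{proof}
Let $C$ be the constant of Theorem~\ref{thm:star} for the parameter $2(\kappa+j)$, and let $D=jC+1$.
Apply that theorem $j$ times. Each application multiplies the size of the forbidden clique by at most
$2\log^Cm$, so this size stays between $m'\ge\sqrt m$ and $m$. Each application multiplies the number
of vertices by a factor between $m'$ and $m$, so this number never exceeds $m^{\kappa+j}$. The
hypotheses therefore hold at every step.
\end{proof}

The starting colorings come from the following known bounds, in which $c$ denotes a positive constant.
\begin{itemize}
  \item Alon and R\"odl~\cite{ar}: $r_2(K_{s,t};K_m)\ge cm^s/\log^{2s}m$ for fixed $s\ge2$ and
    $t>(s-1)!$. This includes $C_4=K_{2,2}$.
  \item Lenz and Mubayi~\cite{lm}: $r_2(K_{2,t};K_m)\ge cm^2t/\log^4(mt)$ if $m\ge128\log^2t$, and
    $r(K_{2,t},K_m)\ge cm^2t/\log^2(mt)$ if $\log^2t\le m\le2^t$. Here $c$ is absolute.
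  \item Spencer~\cite{spencer}: $r(H,K_m)\ge c(m/\log m)^{(e-1)/(v-2)}$ for a fixed connected graph $H$
    with $v\ge3$ vertices and $e$ edges.
\end{itemize}
The cycles $C_6$ and $C_{10}$ have diameter greater than two, so for them we need a bound on $r^*$. We
use the following case of Theorem 2.1 and Lemma 3.1 of~\cite{ar}; see also~\cite[Section 3.3]{lm}.

\begin{thm}[Alon and R\"odl]\label{thm:ar}
  Let $n$ be sufficiently large, and let $G$ be a $d$-regular graph on $n$ vertices, with loops allowed,
  whose nontrivial eigenvalues are at most $2\sqrt d$ in absolute value. After deleting the loops, one
  can place two copies of $G$ on a common $n$-set so that their union has no independent set of size
  $\lceil(n/d)\log^2n\rceil$.
\end{thm}

\begin{lemma}\label{lem:cycles}
  For $g\in\{3,5\}$ we have $r^*(C_{2g},C_{2g},K_m)=\tO(m^{g/(g-1)})$.
\end{lemma}

\begin{proof}
Let $q$ be an odd power of $2$ if $g=3$, and an odd power of $3$ if $g=5$. There is a generalized
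$(g+1)$-gon of order $q$ with a polarity; see~\cite{luw}. Its incidence graph is connected and
$(q+1)$-regular, has girth $2g+2$, and has all eigenvalues other than $\pm(q+1)$ at most $2\sqrt q$ in
absolute value. It is the bipartite double cover of the polarity graph $G$, which has
$n=1+q+\dots+q^g$ vertices. Hence Theorem~\ref{thm:ar} applies to $G$.

A locally injective homomorphism from $C_{2g}$ to $G$ is a closed non-backtracking walk of length
$2g$. Since the length is even, it would lift to such a walk in the incidence graph, contradicting the
girth. To finish, take the largest admissible $q$ with $\lceil(n/(q+1))\log^2n\rceil\le m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Extra copies of $H$ cannot decrease the Ramsey number. The lower bounds therefore follow by applying
Lemma~\ref{lem:iterate} to Lemma~\ref{lem:cycles} and to the first two bounds listed above. In the last
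row, $\log(mt)=O(\log m)$, and the constants in Lemma~\ref{lem:iterate} do not depend on $t$.

For the upper bounds, apply Proposition~\ref{prop:upper} to $j$ copies of $K_2$ and $k$ copies of $H$.
The K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{kst} gives $ex(N,K_{s,t})=O(N^{2-1/s})$ and
$ex(N,K_{2,t})\le\sqrt t\,N^{3/2}$. The Bondy--Simonovits theorem~\cite{bs} gives
$ex(N,C_{2g})=O(N^{1+1/g})$. These correspond to $\rho=s$, $\rho=2$, and $\rho=g/(g-1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:c4}]
A disjoint union of $m-1$ copies of $K_{t+1}$ shows that $r(K_{2,t},K_m)\ge mt/2$. So \eqref{eq:upper},
with $F_1=K_2$, $F_2=K_{2,t}$, $\beta=\sqrt t$, and $\rho=2$, gives
\[
  r(K_3,K_{2,t},K_m)\le130\,m\,r(K_{2,t},K_m).
\]
Lemma~\ref{lem:iterate} gives the reverse inequality for both exponents. The last statement follows
from that lemma and Spencer's bound $r(C_4,K_m)\ge c(m/\log m)^{3/2}$.
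\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tri}]
The upper bound is Proposition~\ref{prop:upper} with $j=k$ and every $F_i=K_{s,t}$. The graph
$K_{1,s,t}$ contains both $K_3$ and $K_{s+1,t}$, so
$r_k(K_{1,s,t};K_m)\ge r_{k-1,1}(K_{s+1,t};K_m)$. Apply Lemma~\ref{lem:iterate} to Spencer's bound for
$K_{s+1,t}$, whose exponent is $\frac{(s+1)t-1}{s+t-1}=s+1-\frac{s^2}{s+t-1}$.
\end{proof}

\section{A triangle-free construction}\label{sec:constr}

This section proves Theorem~\ref{thm:constr}. Throughout, $\kappa$ is fixed and $M$ is sufficiently
large. Put
\[
  \ell=\log M,\qquad\delta=\ell^{-4},\qquad\eta=M^{-1/10},\qquad
  J=\left\lfloor\frac{\ell}{40\log\ell}\right\rfloor,\qquad R=\lceil\kappa\log_2M\rceil.
\]
Then $\delta^J\ge\eta$, $R\le2\kappa\ell$, and $RJ\le\ell^2$.

The graph $T$ will be a union of bipartite graphs, one at each node of a binary tree. At each level,
every vertex receives a random $J$-subset of $[M]$, and edges arise from intersections of these
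subsets. The subsets are chosen to be cliques of a sparse graph. Two vertices can then have a common
neighbor at a given level only if their cliques touch. Such pairs are rare, so we can afford to forbid
them at all later levels.

\subsection{Random cliques in a sparse graph}

Call two vertices of a graph \emph{close} if they are equal or adjacent.

\begin{lemma}\label{lem:gamma}
  There are a graph $\Gamma$ on $[M]$ and a distribution $\mu$ on ordered cliques $(z_1,\dots,z_J)$ of
  $\Gamma$ with the following properties.
  \begin{enumerate}
    \item[(a)] $\mu(z_p=z)\le2/M$ for all $p\in[J]$ and $z\in[M]$.
    \item[(b)] $\mu(z_1,\dots,z_J\in Z)\le(|Z|/M)^J+\eta$ for all $Z\subseteq[M]$.
    \item[(c)] If two independent random vertices of $\Gamma$ each take every value with probability at
      most $\ell^{-6}$, then they are close with probability at most $13\delta$.
  \end{enumerate}
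\end{lemma}

\begin{proof}
Let $u=\lceil\ell^5\rceil$, and let $e(X,Y)$ count the adjacent pairs in $X\times Y$. With probability
tending to one, the random graph $G(M,\delta)$ has the following properties.
\begin{enumerate}
  \item[(P1)] Every set $S$ of at most $J$ vertices has $(1\pm M^{-1/4})\delta^{|S|}M$ common neighbors.
  \item[(P2)] $e(X,Y)\le\delta|X||Y|+2M^{3/2}$ for all sets $X$ and $Y$.
  \item[(P3)] $e(X,Y)\le12\delta u^2$ for all $u$-sets $X$ and $Y$.
\end{enumerate}
Indeed, since $\delta^JM\ge M^{9/10}$, Chernoff's inequality shows that (P1) fails for a given $S$ with
probability $\exp(-\Omega(M^{2/5}))$, and there are at most $e^{\ell^2}$ sets $S$. By Hoeffding's
inequality, (P2) fails for each of the $4^M$ pairs with probability at most $e^{-4M}$. For (P3), the
number of edges with one end in $X$ and the other in $Y$ is binomial with mean at most $\delta u^2$. It
exceeds $6\delta u^2$ with probability at most $2^{-6\delta u^2}\le e^{-4u\ell}$, and there are at most
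$e^{2u\ell}$ pairs. Fix a graph $\Gamma$ with all three properties.

Define $\mu$ by choosing $z_1,\dots,z_J$ in turn, with $z_p$ uniform in the common neighborhood
$U_{p-1}$ of $z_1,\dots,z_{p-1}$. Here $U_0=[M]$. By (P1), $|U_{p-1}|\ge M^{9/10}/2$.

(a) By (P1), a given ordered $p$-clique occurs as $(z_1,\dots,z_p)$ with probability at most
$(1-M^{-1/4})^{-p}\prod_{r=0}^{p-1}(\delta^rM)^{-1}$. At most
$(1+M^{-1/4})^p\prod_{r=1}^{p-1}\delta^rM$ ordered $p$-cliques end in $z$. The product of these bounds
is $(1+o(1))/M$.

(b) Call step $p$ \emph{bad} if $|Z\cap U_p|>\delta|Z\cap U_{p-1}|+M^{3/4}$. By (P2) with
$X=Z\cap U_{p-1}$, at most $2M^{3/4}$ choices of $z_p$ make the step bad. So each step is bad with
conditional probability at most $4M^{-3/20}\le M^{-1/8}$. If no step before $p$ is bad, then
$|Z\cap U_{p-1}|\le\delta^{p-1}|Z|+2M^{3/4}$. In that case (P1) shows that $z_p\in Z$ with conditional
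probability at most $|Z|/M+M^{-1/8}$. Hence
\[
  \mu(z_1,\dots,z_J\in Z)\le\left(\frac{|Z|}M+M^{-1/8}\right)^J+JM^{-1/8}
  \le\left(\frac{|Z|}M\right)^J+3JM^{-1/8},
\]
and $3JM^{-1/8}\le\eta$.

(c) A distribution whose point masses are at most $\ell^{-6}\le1/u$ is a convex combination of uniform
distributions on $u$-sets. For two $u$-sets, (P3) bounds the number of close pairs by
$12\delta u^2+u\le13\delta u^2$.
\end{proof}

\subsection{Definition and simple properties of $T$}

Identify $V$ with a subset of $\{0,1\}^R$ in any way. For each $x\in V$ and each level $i\in[R]$, choose
an ordered clique $(h_{i,1}(x),\dots,h_{i,J}(x))$ according to $\mu$, with all choices independent. Let
$Q_i(x)$ be its vertex set. The $P=RJ$ maps $h_{i,p}$ will be the maps in Theorem~\ref{thm:constr}.

Say that $x$ and $y$ \emph{conflict at level $i$} if some vertex of $Q_i(x)$ is close to some vertex of
$Q_i(y)$. Given distinct $x,y\in V$, let $i$ be the first coordinate in which they differ. Make $xy$ an
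edge of $T$ if
\begin{itemize}
  \item $Q_i(x)\cap Q_i(y)\ne\emptyset$, and
  \item $x$ and $y$ do not conflict at any level smaller than $i$.
\end{itemize}

\begin{lemma}\label{lem:trianglefree}
  The graph $T$ is triangle-free.
\end{lemma}

\begin{proof}
Suppose that $x,x',y$ form a triangle, and let $i$ be the first coordinate in which they do not all
agree. We may assume that $x_i=x'_i\ne y_i$. Then $Q_i(y)$ meets both $Q_i(x)$ and $Q_i(x')$. Any two
vertices of the clique $Q_i(y)$ are close, so $x$ and $x'$ conflict at level $i$. But $x$ and $x'$ first
differ in a later coordinate, so they are not adjacent.
\end{proof}

Let $V'$ be obtained from $V$ by deleting each $x$ for which some other vertex $y$ of the same fiber
has $h_{i,p}(y)=h_{i,p}(x)$ for some $i$ and $p$.

\begin{lemma}\label{lem:size}
  With probability tending to one, $|V'|\ge|V|/2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gamma}(a), a given vertex is deleted with probability at most
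$(M/\ell^3)\cdot RJ\cdot(2/M)\le2/\ell$. Now apply Markov's inequality.
\end{proof}

\subsection{Independent sets in $T$}

We begin with a single node of the tree. It is important that an uneven split gives a smaller
probability per vertex of the smaller side.

\begin{lemma}\label{lem:node}
  Let $X$ and $Y$ be disjoint sets with $M\le|X|\le|Y|$, and suppose that $\theta=|X|/(|X|+|Y|)$ is at
  least $\ell^{-2}$. Let $D\subseteq X\times Y$ have at most $|X||Y|/4$ pairs. Give the elements $v$ of
  $X\cup Y$ independent cliques $Q(v)$ with distribution $\mu$. Then
  \[
    \Pr\bigl(Q(x)\cap Q(y)=\emptyset\text{ for all }(x,y)\in(X\times Y)\setminus D\bigr)
    \le\theta^{J|X|/9}.
  \]
\end{lemma}

\begin{proof}
Put $a=|X|$ and $\zeta=\sqrt\theta$, so that $\ell^{-1}\le\zeta\le2^{-1/2}$. For $x\in X$ let
$Y_x=\{y\in Y:(x,y)\notin D\}$. The set $X'$ of those $x$ with $|Y_x|\ge|Y|/2$ has size at least $a/2$.
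Expose the cliques of $Y$, and for $x\in X'$ put
\[
  Z_x=[M]\setminus\bigcup_{y\in Y_x}Q(y).
\]
The event in the lemma requires $Q(x)\subseteq Z_x$ for every $x\in X'$.

Fix $Z\subseteq[M]$ with $|Z|\ge\zeta M$. By Lemma~\ref{lem:gamma}(b), a random clique avoids $Z$ with
probability at most
\[
  e^{-\zeta J}+\eta\le\exp(-\zeta J+\eta e^J)\le e^{-\zeta J/2},
\]
where we used $\eta e^J\le M^{-1/20}\le\zeta J/2$. Also $|Y|\ge a/(2\theta)$ and
$1/\zeta\ge2\log(1/\zeta)$, so $\zeta|Y|\ge\frac a2\log(1/\theta)$. A union bound over $x$ and $Z$ gives
\[
  \Pr\bigl(|Z_x|\ge\zeta M\text{ for some }x\in X'\bigr)\le a2^Me^{-\zeta J|Y|/4}\le4^a\theta^{Ja/8}.
\]
Now suppose that $|Z_x|<\zeta M$ for every $x\in X'$, and expose the cliques of $X$. Since
$\eta\le\delta^J\le\zeta^J$, Lemma~\ref{lem:gamma}(b) shows that all the required inclusions hold with
probability at most $(2\zeta^J)^{a/2}\le4^a\theta^{Ja/8}$. The two cases together have probability at
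most $8^a\theta^{Ja/8}\le\theta^{(J/8-3)a}$, because $\theta\le1/2$. This is at most $\theta^{Ja/9}$
since $J$ is large.
\end{proof}

Next we add up these costs over the tree. Let $A\subseteq V$. A \emph{node} is a binary string $\nu$ of
length less than $R$. Let $n_\nu$ be the number of elements of $A$ that begin with $\nu$. The next
coordinate splits these elements into two sets $X_\nu$ and $Y_\nu$, named so that
$|X_\nu|\le|Y_\nu|$. If $n_\nu>0$, put $\theta_\nu=|X_\nu|/n_\nu$. Let $W=M\ell^8$, and call $\nu$
\emph{useful} if $n_\nu\ge W$ and $\theta_\nu\ge\ell^{-2}$. These notions depend only on $A$, and not on
the random cliques.

\begin{lemma}\label{lem:entropy}
  If $|A|\ge W$, then
  \[
    \sum_{\nu\text{ useful}}|X_\nu|\log\frac1{\theta_\nu}\ge\frac{|A|}3\left(\log\frac{|A|}W-1\right).
  \]
\end{lemma}

\begin{proof}
For $x\in A$, let $n_i(x)$ count the elements of $A$ that agree with $x$ in the first $i$ coordinates.
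This sequence decreases weakly from $n_0(x)=|A|$ to $n_R(x)=1$. By telescoping, the sum of
$\log(n_i(x)/n_{i+1}(x))$ over the indices $i$ with $n_i(x)\ge W$ is at least $\log(|A|/W)$. Summing
over $x$ and grouping the terms by node gives
\[
  \sum_{\nu:\,n_\nu\ge W}n_\nu\,\phi(\theta_\nu)\ge|A|\log\frac{|A|}W,
\]
where $\phi(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)$ and $\phi(0)=0$. On $(0,1/2]$ the function
$\phi$ is increasing and satisfies $\phi(\theta)\le\theta\log(1/\theta)+\theta\le3\theta\log(1/\theta)$.
If $\theta_\nu<\ell^{-2}$, then $\phi(\theta_\nu)\le6\ell^{-2}\log\ell\le1/R$. Since
$\sum_\nu n_\nu=R|A|$, such nodes contribute at most $|A|$ in total. Each of the other nodes in the sum
is useful and contributes at most $3|X_\nu|\log(1/\theta_\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constr}]
Let $C=2500\kappa$ and $w=\lceil M\ell^C\rceil$. Call a subset of $V$ \emph{spread} if it has at most $M$
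elements in each set $h_{i,p}^{-1}(z)$. We show that, with probability tending to one, $T$ has no spread
independent set of size $w$. It then has no larger one either. By Lemmas~\ref{lem:trianglefree}
and~\ref{lem:size}, restricting $T$ and the maps $h_{i,p}$ to $V'$ will prove the theorem.

Fix a $w$-set $A\subseteq V$. For a useful node $\nu$ of length $i-1$, let $D_\nu$ be the set of pairs
in $X_\nu\times Y_\nu$ that conflict at some level smaller than $i$. Let $E_\nu$ be the event that
\[
  |D_\nu|\le\tfrac14|X_\nu||Y_\nu|\quad\text{and}\quad
  Q_i(x)\cap Q_i(y)=\emptyset\text{ for all }(x,y)\in(X_\nu\times Y_\nu)\setminus D_\nu.
\]

We claim that if $A$ is spread and independent, then every $E_\nu$ occurs. The second condition follows
from the definition of $T$. For the first, choose $x\in X_\nu$ and $y\in Y_\nu$ independently and
uniformly. Both sets have at least $W\ell^{-2}=M\ell^6$ elements, and $A$ is spread. So for any
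$i',p,p'$, each of $h_{i',p}(x)$ and $h_{i',p'}(y)$ takes every value with probability at most
$\ell^{-6}$. By Lemma~\ref{lem:gamma}(c), $(x,y)\in D_\nu$ with probability at most
$13\delta RJ^2\le13/\ell<1/4$. This proves the claim.

Now expose the cliques one level at a time. The levels smaller than $i$ determine the events $E_\nu$ for
nodes of length less than $i-1$, and the sets $D_\nu$ for nodes of length $i-1$. Different nodes of length
$i-1$ involve disjoint sets of vertices, so their events are conditionally independent. By
Lemma~\ref{lem:node}, each has conditional probability at most $\theta_\nu^{J|X_\nu|/9}$; the probability
is zero if $D_\nu$ is too large. Multiplying these bounds and using Lemma~\ref{lem:entropy}, we get
\[
  \Pr(A\text{ is spread and independent})
  \le\exp\left(-\frac{Jw}{27}\Bigl(\log\frac wW-1\Bigr)\right).
\]
Here $J\ge\ell/(41\log\ell)$ and $\log(w/W)-1\ge(C-9)\log\ell$. Since $(C-9)/(27\cdot41)\ge2\kappa$, the
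probability is at most $M^{-2\kappa w}$. There are at most $M^{\kappa w}$ choices for $A$, and a union
bound completes the proof.
\end{proof}

\section{Conclusion and open problems}\label{sec:open}

\begin{itemize}
  \item When all the forbidden graphs are cliques, a new $K_a$-free color is worth a factor of
    $m^{a-2+o(1)}$. Is this true when some of them are bipartite? The first open case is
    $r(K_4,C_4,C_4,K_m)$. It is $\tO(m^3)$ by Theorem~\ref{thm:mixed}, and the argument of
    Proposition~\ref{prop:upper} shows that it is $O(m^4)$. Our graph $T$ is built from large complete
    bipartite pieces, and an edge inside each side of such a piece already creates a $K_4$. A different
    construction seems to be needed.

  \item The diameter condition is used only to show that $r^*=r$. We do not know whether
    Theorem~\ref{thm:main} holds for all graphs. We also do not know whether some list gains more than one
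    in the exponent from a new triangle, since Proposition~\ref{prop:upper} covers only special lists.

  \item We made no attempt to reduce the power of the logarithm. It would be interesting to find the order
    of magnitude of $r(K_3,C_4,C_4,C_4,K_m)$. Without the triangle it is $m^2/\log^2m$ by~\cite{ar}.
\end{itemize}

\end{document}
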